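\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\begin{center}{\bf Steinberg's restriction theorem and Kac--Moody groups over finite fields}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} Let $\hG$ be the complete Kac--Moody group over $\Fq$ attached to an arbitrary generalized Cartan matrix, let $\hU$ be its pro-$p$ Sylow subgroup and $W$ its Weyl group. We decide whether Steinberg's restriction theorem extends to $\hG$: the simple modules $L(\lambda)$ with $q$-restricted highest weight all remain irreducible on $\hG$ if and only if $W$ is finite. If $W$ is infinite then $L((q-1)\rho)$ is reducible, for every $q$. On the other hand, the theorem does extend to socles. Each $L(\lambda)$ with $q$-restricted $\lambda$ is admissible, with one-dimensional $\hU$-invariants and irreducible socle. These socles are pairwise non-isomorphic, and we characterize them intrinsically. The dual Weyl module of highest weight $(q-1)\rho$ restricts to the regular representation of $\hU$.
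\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $k$ be an algebraic closure of $\Fq$. For a split simply connected semisimple group, Steinberg \cite{st63} proved that the simple rational $k$-modules $L(\lambda)$ with $q$-restricted highest weight $\lambda$ remain irreducible on the finite group of $\Fq$-points, and that every irreducible $k$-representation of this finite group arises exactly once in this way. The largest of them, $L((q-1)\rho)$, has three descriptions. It is a simple highest weight module; it is the Steinberg representation, defined by means of the building; and it extends the regular representation of a Sylow $p$-subgroup.

All the objects in these statements are available for an arbitrary generalized Cartan matrix $A$. One has the minimal Kac--Moody group $G$ over $\Fq$ of Tits \cite{tits}, and the locally compact group $\hG\supset G$ of Mathieu and Rousseau \cite{mat88}, \cite{rou}. The latter has an open pro-$p$ subgroup $\hU$, which takes the place of the Sylow subgroup, and it acts smoothly on the modules $L(\lambda)$. These modules have been studied in characteristic $p$, for affine $A$, by Mathieu \cite{mat96} and Lai \cite{lai}. Their work concerns the action of the Lie algebra and of the hyperalgebra; in particular Mathieu found that $L((p-1)\rho)$ is smaller than the corresponding Weyl module. Here we ask whether Steinberg's theorem holds for the group of $\Fq$-points. We know of no earlier treatment of this question for arbitrary $A$.

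Write $\lambda_i$ for the value of $\lambda$ on the $i$-th simple coroot, $\nabla(\lambda)\supset L(\lambda)$ for the dual Weyl module, and $U^-\subset G$ for the subgroup generated by the negative root groups. The following combines Theorems \ref{regular}, \ref{socle} and \ref{fails}. There is no hypothesis on $A$ or $q$.\\

{\bf Theorem:} {\it (a) The modules $L(\lambda)$ with $q$-restricted $\lambda$ are all irreducible under $\hG$ if and only if the Weyl group $W$ is finite. More precisely, $L(\lambda)$ is reducible as soon as the simple reflections $s_i$ with $\lambda_i=q-1$ generate an infinite group.

(b) For $q$-restricted $\lambda$, the representation $L(\lambda)$ is admissible, its space of $\hU$-invariants is the highest weight line, and its socle $S(\lambda)$ is irreducible. The assignment $(\lambda_i)_i\mapsto S(\lambda)$ is a bijection from $\{0,\ldots,q-1\}^I$ onto the set of isomorphism classes of irreducible smooth $k$-representations $\pi$ of $\hG$ with $\dim\pi^{\hU}=1$ and $\pi_{U^-}\ne0$.

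(c) As a representation of $\hU$, the module $\nabla((q-1)\rho)$ is isomorphic with the space $C^{\infty}(\hU,k)$ of all locally constant functions on $\hU$.}\\

The three descriptions recalled above now belong to the three terms of the chain
$$S((q-1)\rho)\quad\subset\quad L((q-1)\rho)\quad\subset\quad\nabla((q-1)\rho).$$
Indeed, the first term is the Steinberg representation of the building (Corollary \ref{stein}).

Statements (b) and (c) are obtained by restricting matrix coefficients to $\hU$ and passing to leading terms, which replaces $\hU$ by a Frobenius kernel. For finite $W$, irreducibility would then follow from the self-duality of $L(\lambda)$. For infinite $W$ this argument only shows that a linear form vanishing on $S(\lambda)$ is either zero or involves infinitely many weights. To prove (a) we construct a non-zero such form, for $\lambda=(q-1)\rho$.

The construction goes as follows. The space $S(\lambda)$ is spanned by vectors indexed by the chambers of the building. The alternating sum $\zeta$ of all extremal weight coordinates on $L(\lambda)$ takes the values $\pm1$ on the chambers of the standard apartment and vanishes on all other chambers (Proposition \ref{apartment}). If $W$ is infinite, there are two positive real roots $\alpha$, $\beta$ whose sum is imaginary. The half apartments moved by their root groups are disjoint, so the apartment can be bent along the two walls independently. This yields four apartments with vanishing alternating sum, and hence a combination of four translates of $\zeta$ which vanishes on $S(\lambda)$. After summing over all ways of bending, we find a form which does not vanish in weight $\lambda-(q-1)(\alpha+\beta)$.

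Section \ref{prelim} collects the facts we use about Kac--Moody groups. Section \ref{sylow} deals with the restriction to $\hU$, and section \ref{hecke} with the socles. Section \ref{apart} contains the construction just sketched. In section \ref{affine} we note that in affine type $L(\lambda)$ is irreducible if its level is small compared with $q$.\\

{\bf Remarks:} (a) Several ingredients are adapted from the finite case. Lemma \ref{curtis} is the argument behind Curtis' theorem \cite{cur60} on restriction to the Lie algebra, see \cite{jan} II.3. Comparing the group algebra of a Sylow subgroup with a restricted enveloping algebra is a method used by Lin and Nakano \cite{lina}; for $\hU$ compare \cite{mar19}. Section \ref{hecke} follows the theory of Curtis \cite{cur70} and Richen \cite{ric}. Formula (\ref{rankone}) is the relation by which Steinberg \cite{st57} described his representation.

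(b) If $p>|a_{ij}|$ for all $i\ne j$ then $G$ is dense in $\hG$, by \cite{rou} 6.11, and the two groups have the same subrepresentations in $L(\lambda)$. Our reducibility statements hold for $G$ in all cases.

(c) We do not determine the exact set of weights $\lambda$ with $S(\lambda)=L(\lambda)$.\\

{\it Notations:} Throughout, $A=(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix with $I$ finite. It need not be symmetrizable or indecomposable. Representations are on $k$-vector spaces. A representation of $\hG$ is smooth if every vector has an open stabilizer; it is admissible if in addition every open subgroup has finite-dimensional invariants. For $n\ge0$ the sum $\sum_{a\in\Fq}a^n$ (with $0^0=1$) equals $-1$ if $n$ is a positive multiple of $q-1$, and $0$ otherwise. We use this without comment.

\section{Kac--Moody groups and highest weight modules}
\label{prelim}

Let ${\mathfrak g}$ be the complex Kac--Moody algebra of $A$, defined by the Serre relations as in \cite{kum}. It has generators $e_i$, $f_i$ with $[e_i,f_i]=\alpha_i^{\vee}$, and linearly independent simple roots $\alpha_i$. Let $\Delta^+$ be the set of positive roots, ${\rm ht}$ the height function and $\ell$ the length function of $W$. Fix a weight $\rho$ with $\rho_i=1$ for all $i$. For $w\in W$ the set
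$$\Delta_w=\{\alpha\in\Delta^+\,|\,w^{-1}\alpha\notin\Delta^+\}$$
consists of $\ell(w)$ real roots, with sum $\rho-w\rho$. The set of positive imaginary roots is stable under $W$, and it is non-empty if $W$ is infinite (\cite{kac} Proposition 5.2, Theorem 5.6).

Let $\cU_{\mathbb Z}$ be the subring of the enveloping algebra of ${\mathfrak g}$ generated by the divided powers $e_i^{(n)}$ and $f_i^{(n)}$. Let $\cU^+_{\mathbb Z}$, resp. $\cU^-_{\mathbb Z}$, be the subring generated by the $e_i^{(n)}$, resp. the $f_i^{(n)}$. We write $\cU$, $\cU^{\pm}$ for the base extensions to $k$.

Let $G$ be the group of $\Fq$-points of the simply connected Tits functor \cite{tits}. For $i\in I$ there is a homomorphism ${\rm SL}_2(\Fq)\to G$. We denote by $x_i(a)$, $y_i(a)$, $h_i(a)$, $n_i$ the images of
$$\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
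For $a\in\Fq^{\times}$ we have
\begin{align}x_i(a)n_i&=y_i(a^{-1})h_i(-a)x_i(-a^{-1}),\label{sl2a}\\ n_ix_i(a)n_i&=x_i(-a^{-1})n_ih_i(-a)x_i(-a^{-1}).\label{sl2b}\end{align}
Let $T$ be generated by the $h_i(a)$, and let $N$ be generated by $T$ and the $n_i$. Then $N/T=W$; we write $\dot{w}\in N$ for a representative of $w$. Each real root $\alpha$ has a root vector $e_{\alpha}$, unique up to sign, and a root group with elements $x_{\alpha}(a)$. The positive, resp. negative, root groups generate $U^+$, resp. $U^-$. With $B=TU^+$ we have
\begin{gather}G=U^+NU^+=U^-NU^+,\qquad U^-\cap B=\{1\}.\label{bruhat}\end{gather}

We need the following facts on the Mathieu--Rousseau group $\hG$. See \cite{rou} sections 2 and 3, in particular Proposition 3.2 and Lemme 3.3, or \cite{marbook} chapter 8.

{\bf (F1)} The graded dual $\cO$ of the bialgebra $\cU^+$ is a polynomial ring in homogeneous variables $X_j$ defined over ${\mathbb F}_p$, with ${\rm mult}(\alpha)$ variables of degree $\alpha$ for each $\alpha\in\Delta^+$. The pro-$p$ group $\hU$ is the group of $\Fq$-points of the corresponding group scheme. Thus the $X_j$ identify $\hU$ with a product of copies of $\Fq$. Equivalently, $\hU$ consists of the group-like elements with constant term $1$ in the completion of $\cU^+_{\mathbb Z}\otimes\Fq$. For real $\alpha\in\Delta^+$ we have $x_{\alpha}(a)=\sum_na^ne_{\alpha}^{(n)}$.

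{\bf (F2)} Let $\Psi\subset\Delta^+$ be closed, i.e. contain every root which is a sum of two of its elements. There is a graded subbialgebra of $\cU^+_{\mathbb Z}\otimes\Fq$, with degrees in the monoid generated by $\Psi$, which in the same way defines a subgroup $\hU_{\Psi}$ of $\hU$. This subgroup contains the root groups of the real roots in $\Psi$. If $\Psi$ is the disjoint union of closed subsets $\Psi'$ and $\Psi''$, then $\hU_{\Psi}=\hU_{\Psi'}\hU_{\Psi''}$. The group $U_w=\hU_{\Delta_w}$ is the product of the root groups for the $\alpha\in\Delta_w$, taken in any order, with uniqueness of expression.

{\bf (F3)} The group $\hG$ contains $G$, it contains $\hU$ as an open subgroup normalized by $T$, and $(T\hU,N)$ is a Tits system in it. We have $\hG=G\hU$ and $\hU n_i\hU=\coprod_{a\in\Fq}x_i(a)n_i\hU$.

If $w=s_iw'$ with $\ell(w)>\ell(w')$, then $\Delta_w=\{\alpha_i\}\cup s_i\Delta_{w'}$. Hence
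\begin{gather}U_wn_i=\coprod_{a\in\Fq}x_i(a)n_iU_{w'}.\label{cells}\end{gather}

Let $\lambda$ be a dominant integral weight. In the maximal integrable ${\mathfrak g}$-module of highest weight $\lambda$, consider the lattice generated under $\cU^-_{\mathbb Z}$ by a highest weight vector. Its base extension to $k$ is the Weyl module $V(\lambda)$. By the theorem of Kumar and Mathieu (\cite{kum} Theorem 8.3.1, \cite{mat88}), for any $A$ we have
\begin{gather}{\rm ch}\,V(\lambda)\cdot\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{{\rm mult}(\alpha)}=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\lambda+\rho)-\rho}.\label{weylkac}\end{gather}

{\bf Definition:} (a) Let $\nabla(\lambda)$ be the graded dual of $V(\lambda)$, on which $\cU$ acts through the antiautomorphism exchanging $e_i$ and $f_i$. Fix $v\ne0$ of weight $\lambda$ in $\nabla(\lambda)$. Let $\theta$ be the linear form on $\nabla(\lambda)$ with $\theta(v)=1$ which vanishes on the other weight spaces.

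(b) Let $L(\lambda)=\cU v=\cU^-v\subset\nabla(\lambda)$. This is the simple graded $\cU$-module of highest weight $\lambda$.

(c) The weight $\lambda$ is $q$-restricted if $0\le\lambda_i\le q-1$ for all $i\in I$.\\

The group $\hG$ acts smoothly on $\nabla(\lambda)$ and on $L(\lambda)$. Here $y_i(a)$ acts by $\sum_na^nf_i^{(n)}$, and the elements of $\hU$ act by their series, which are finite on each vector. (The actions so defined of $N$ and of the minimal parabolic subgroups are compatible, and $\hG$ is the amalgam of these subgroups.) The element $h_i(a)$ acts in weight $\mu$ by $a^{\mu_i}$, and $\dot{w}$ maps the weight space of $\mu$ onto that of $w\mu$. The vector $v$ is fixed by $\hU$, and the form $\theta$ is fixed by $U^-$. We put
$$S(\lambda)=k[G]v=k[\hG]v\quad\subset\quad L(\lambda).$$

Finally, put $\tau_i=\sum_{a\in\Fq}x_i(a)n_i\in k[G]$. By (F3) it preserves the $\hU$-invariants in any representation of $\hG$. We have $n_iv=(-1)^{\lambda_i}f_i^{(\lambda_i)}v$ and $e_i^{(\lambda_i)}f_i^{(\lambda_i)}v=v$. For $q$-restricted $\lambda$ this gives
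\begin{gather}\tau_iv=\left\{\begin{array}{l@{\quad:\quad}l}-e_i^{(q-1)}n_iv=-v&\lambda_i=q-1\\0&\lambda_i<q-1.\end{array}\right.\label{eigen}\end{gather}

\section{Restriction to the pro-$p$ Sylow subgroup}
\label{sylow}

Let ${\mathfrak a}\subset\cO$ be the ideal generated by the $X_j^q$, or equivalently by the $q$-th powers of all elements of the augmentation ideal. Let ${\mathfrak u}\subset\cU^+$ be its annihilator. This is the distribution algebra of the kernel of the $q$-Frobenius; it is a graded subalgebra of $\cU^+$, with graded dual $\cO/{\mathfrak a}$. As ${\mathfrak a}$ lives in heights $\ge q$, we have $e_i^{(n)}\in{\mathfrak u}$ for $n<q$. Consider the matrix coefficient map
$$c:\nabla(\lambda)\longrightarrow\cO,\qquad c(y)(b)=\theta(by)\quad\mbox{ for }b\in\cU^+.$$
It maps weight $\lambda-\gamma$ to degree $\gamma$.

\begin{lem}\label{curtis} If $\lambda$ is $q$-restricted, the induced map $\overline{c}:\nabla(\lambda)\to\cO/{\mathfrak a}$ is injective. If $\lambda=(q-1)\rho$, it is bijective.
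\end{lem}

{\sc Proof:} The graded dual of $\nabla(\lambda)$ is $V(\lambda)$, which is generated by its highest weight vector under $\cU^-$. In other words, this graded dual is $\theta\circ\cU^+$. For injectivity we must therefore show that $\theta\circ{\mathfrak u}=\theta\circ\cU^+$.

Let $t$ be an indeterminate. Conjugation by $\sum_nt^ne_i^{(n)}$ induces an automorphism of the $k[t]$-algebra $\cO[t]$ which preserves the augmentation ideal. It therefore preserves ${\mathfrak a}[t]$. Hence ${\mathfrak u}$ is stable under all the operators $({\rm ad}\,e_i)^{(n)}$. For $b\in{\mathfrak u}$ we have
$$\theta\circ b\,e_i^{(n)}=\sum_{j=0}^n(-1)^{n-j}\,\theta\circ e_i^{(j)}\cdot({\rm ad}\,e_i)^{(n-j)}(b).$$
The terms with $j\ge q$ vanish, because $\lambda-j\alpha_i$ is not a weight for $j>\lambda_i$. The other terms lie in $\theta\circ{\mathfrak u}$. Thus $\theta\circ{\mathfrak u}$ is stable under right multiplication by the generators of $\cU^+$, and it contains $\theta$. This proves injectivity.

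Now let $\lambda=(q-1)\rho$. The right hand side of (\ref{weylkac}) is $e^{\lambda}\sum_w(-1)^{\ell(w)}e^{q(w\rho-\rho)}$. Evaluating this sum by means of (\ref{weylkac}) for the zero weight, we get
$${\rm ch}\,\nabla(\lambda)=e^{\lambda}\prod_{\alpha\in\Delta^+}\left(\frac{1-e^{-q\alpha}}{1-e^{-\alpha}}\right)^{{\rm mult}(\alpha)}.$$
By (F1), source and target of $\overline{c}$ therefore have the same finite dimension in each degree.\hfill$\Box$\\

\begin{thm}\label{regular} Let $\lambda$ be $q$-restricted, and let $\hU$ act on $C^{\infty}(\hU,k)$ by right translation. The $\hU$-equivariant map
\begin{gather}\nabla(\lambda)\longrightarrow C^{\infty}(\hU,k),\qquad y\mapsto[u\mapsto\theta(uy)]\label{coeff}\end{gather}
is injective, and it is bijective if $\lambda=(q-1)\rho$. In particular, $\nabla(\lambda)$ is admissible and $\nabla(\lambda)^{\hU}=kv$.
\end{thm}

{\sc Proof:} By (F1) we have $C^{\infty}(\hU,k)=\cO/(X_j^q-X_j)_j$, and (\ref{coeff}) is induced by $c$. The monomials with all exponents $<q$ form a basis both of this quotient and of $\cO/{\mathfrak a}$. Let $C_n\subset C^{\infty}(\hU,k)$ be spanned by those of height $\le n$. Any other monomial of height $n$ maps into $C_{n-1}$. Thus $\bigoplus_nC_n/C_{n-1}=\cO/{\mathfrak a}$.

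Filter $\nabla(\lambda)$ by the sums of the weight spaces for the $\lambda-\gamma$ with ${\rm ht}(\gamma)\le n$. The map (\ref{coeff}) respects the filtrations, and its associated graded map is $\overline{c}$. Both filtrations are exhaustive and bounded below, so the first two claims follow from Lemma \ref{curtis}. Finally, the invariants in $C^{\infty}(\hU,k)$ of an open subgroup have dimension equal to its index.\hfill$\Box$\\

{\bf Remark:} In particular $\hU$ acts faithfully on the admissible representation $\nabla((q-1)\rho)$. Its action on the building need not be faithful \cite{mar19}.

\section{Hecke eigenvectors and socles}
\label{hecke}

\begin{thm}\label{socle} (a) Let $\lambda$ be $q$-restricted. Then $S(\lambda)$ is contained in every non-zero $\hG$-subrepresentation of $\nabla(\lambda)$. In particular it is irreducible, and it is the socle of $L(\lambda)$. We have $\dim S(\lambda)^{\hU}=1$ and $S(\lambda)_{U^-}\ne0$.

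(b) Let $\pi$ be an irreducible smooth representation of $\hG$ with $\dim\pi^{\hU}=1$ and $\pi_{U^-}\ne0$. Then $\pi\cong S(\lambda)$ for a $q$-restricted $\lambda$, and the $\lambda_i$ are uniquely determined by $\pi$.
\end{thm}

{\sc Proof:} (a) A non-zero smooth representation of a pro-$p$ group over $k$ has a non-zero fixed vector. By Theorem \ref{regular}, every non-zero subrepresentation therefore contains $v$. The form $\theta$ is $U^-$-invariant and non-zero on $S(\lambda)$.

(b) Let $v'$ span $\pi^{\hU}$. Then $T$ acts on $v'$ by a character $\chi$, and $\tau_iv'=c_iv'$ with $c_i\in k$. Put $\epsilon_i=\sum_{a\in\Fq^{\times}}\chi(h_i(a))$. Thus $\epsilon_i=-1$ if $\chi\circ h_i$ is trivial, and $\epsilon_i=0$ otherwise.

{\it Step 1: The weight.} In $\tau_i^2v'=\sum_{a,b}x_i(b)n_ix_i(a)n_iv'$ the terms with $a=0$ add up to $q\chi(h_i(-1))v'=0$. By (\ref{sl2b}) the others add up to $\epsilon_i\tau_iv'$. Hence $c_i^2=\epsilon_ic_i$. So either $c_i=0$, or $c_i=-1$ and $\chi\circ h_i$ is trivial.

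It follows that there is a unique $0\le\lambda_i\le q-1$ with $\chi(h_i(a))=a^{\lambda_i}$ for all $a$, and with $\lambda_i=q-1$ precisely if $c_i=-1$. Let $\lambda$ be a weight with these values. By (\ref{eigen}), $T$ and the $\tau_i$ have the same eigenvalues on $v\in S(\lambda)$ as on $v'$. This also proves the uniqueness statement.

{\it Step 2: The matrix coefficient.} Let $\theta'\ne0$ be a $U^-$-invariant linear form on $\pi$, and put $F(g)=\theta'(gv')$ for $g\in\hG$. As $v'$ generates $\pi$, we have $F\ne0$. Since $\hG=U^-N\hU$, the function $F$ is determined by $\chi$ and the values $F(\dot{w})$.

Suppose that $\ell(ws_i)>\ell(w)$. Then $\dot{w}y_i(a)\dot{w}^{-1}\in U^-$ for all $a$, so (\ref{sl2a}) gives
$$c_iF(\dot{w})=\sum_{a\in\Fq}F(\dot{w}x_i(a)n_i)=F(\dot{w}n_i)+\epsilon_iF(\dot{w}).$$
By induction on the length, $F$ is determined by $F(1)$, $\chi$ and the $c_i$, and it depends linearly on $F(1)$. So $F(1)\ne0$, and we may assume $F(1)=1$. The same reasoning applies to $(S(\lambda),v,\theta)$, hence $F(g)=\theta(gv)$ for all $g$. By irreducibility, both $\pi$ and $S(\lambda)$ are isomorphic with the span of the right translates of $F$.\hfill$\Box$\\

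\section{Apartments and the Steinberg weight}
\label{apart}

In sections \ref{cycle} and \ref{bend} we take $\lambda=(q-1)\rho$ and write $L=L(\lambda)$ and $S=S(\lambda)$.

\subsection{The standard apartment as a linear form}
\label{cycle}

The group $T$ fixes $v$ and $\theta$. Hence $v_w=\dot{w}v$ and $\theta_w=\theta\circ\dot{w}^{-1}$ depend only on $w\in W$. The weights $w\lambda$ are pairwise distinct, so only finitely many $\theta_w$ are non-zero on any given vector. We may therefore define the linear form
$$\zeta=\sum_{w\in W}(-1)^{\ell(w)}\theta_w$$
on $L$. It satisfies $\zeta(v_w)=(-1)^{\ell(w)}$ and $\zeta\circ n_i=-\zeta$. Let $\cC=Gv$; this set spans $S$.

\begin{lem}\label{fix} (a) If $\Psi\subset\Delta^+$ is closed and $w^{-1}\Psi\subset\Delta^+$, then $\hU_{\Psi}$ fixes $v_w$.

(b) We have $\hU v_w=U_wv_w$, and $\cC$ is the disjoint union of these sets, for $w\in W$.
\end{lem}

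{\sc Proof:} (a) Let $\gamma\ne0$ lie in the monoid generated by $\Psi$. Then $\lambda+w^{-1}\gamma$ is not a weight of $L$, hence neither is $w\lambda+\gamma$.

(b) The first claim follows from (a) and (F2), applied to $\Delta^+=\Delta_w\cup(\Delta^+-\Delta_w)$. By (\ref{bruhat}) the union is $\cC$. It is disjoint because every element of $\hU v_w$ is the sum of $v_w$ and of vectors of higher weights.\hfill$\Box$\\

For $d\in\cC$ let $\delta_d:\cC\to k$ denote the characteristic function of $\{d\}$.

\begin{pro}\label{apartment} For all $u\in\hU$ we have
$$(\zeta\circ u)|_{\cC}=\sum_{w\in W}(-1)^{\ell(w)}\delta_{u^{-1}v_w}.$$
\end{pro}

{\sc Proof:} As $\hU$ permutes $\cC$, we may assume $u=1$. We first claim that
\begin{gather}\zeta\circ x_i(a)n_i=\zeta\circ x_i(-a^{-1})-\zeta\qquad\mbox{ for }a\in\Fq^{\times}.\label{rankone}\end{gather}
Let $\zeta'$ be the part of the sum defining $\zeta$ which runs over the $w$ with $w^{-1}\alpha_i\in\Delta^+$. Then $\zeta=\zeta'-\zeta'\circ n_i$. For such $w$ and for $n>0$, the element $w\lambda+n\alpha_i$ is not a weight. Thus $\zeta'$ is invariant under the $y_i(b)$. It is also invariant under $T$.

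For $g\in{\rm SL}_2(\Fq)$, acting through the $i$-th homomorphism to $G$, the form $\zeta'\circ g$ therefore depends only on the point $[r:s]\in{\mathbb P}^1(\Fq)$ given by the first row of $g$. Denote it by $\phi[r:s]$. Then $\zeta\circ g$ is $\phi$ of the first row minus $\phi$ of the second row. Hence
\begin{align}\zeta\circ x_i(a)n_i&=\phi[1:-a^{-1}]-\phi[1:0],\notag\\ \zeta\circ x_i(-a^{-1})&=\phi[1:-a^{-1}]-\phi[0:1],\notag\\ \zeta&=\phi[1:0]-\phi[0:1],\notag\end{align}
and (\ref{rankone}) follows.

We now show, by induction on $\ell(w)$, that $\zeta(d)=0$ for all $d\in U_wv_w$ with $d\ne v_w$. For $w=1$ there is no such $d$. Let $w=s_iw'$ with $\ell(w)>\ell(w')$. By (\ref{cells}) we can write $d=x_i(a)n_id'$ with $d'\in U_{w'}v_{w'}$. If $a=0$, then $d'\ne v_{w'}$ and $\zeta(d)=-\zeta(d')=0$. If $a\ne0$, then
$$\zeta(d)=\zeta(x_i(-a^{-1})d')-\zeta(d')$$
by (\ref{rankone}). Both arguments on the right lie in $U_{w'}v_{w'}$. Since $x_i(-a^{-1})$ fixes $v_{w'}$, either both are equal to $v_{w'}$ or neither is. In both cases $\zeta(d)=0$.\hfill$\Box$\\

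{\bf Definition:} The Steinberg representation ${\rm St}$ is the quotient of $k[G/B]$ by the span of the sums over panels, i.e. of the elements $gB+\sum_{a\in\Fq}gx_i(a)n_iB$ for $g\in G$ and $i\in I$. As $G/B=\hG/T\hU$, it is a representation of $\hG$.

\begin{cor}\label{stein} The map $gB\mapsto gv$ induces an isomorphism ${\rm St}\cong S$, and $S$ is free of rank one over $k[U^-]$. In particular, ${\rm St}$ is an irreducible admissible representation of $\hG$.
\end{cor}

{\sc Proof:} By (\ref{eigen}) we get a surjection ${\rm St}\to S$. Let $u\in U^-$ and $\ell(ws_i)>\ell(w)$. The $i$-panel of $u\dot{w}B$ consists of $u\dot{w}n_iB$ and of the $q$ chambers $u\dot{w}y_i(a)B$, and the latter lie in $U^-\dot{w}B/B$. By (\ref{bruhat}) and induction on the length, ${\rm St}$ is thus spanned by the $uB$ with $u\in U^-$.

It remains to see that the vectors $uv$, for $u\in U^-$, are linearly independent. Suppose that $\zeta(uv)\ne0$. Then $uv=v_w$ for some $w$, by Proposition \ref{apartment}, and $\theta(uv)=1$ forces $w=1$. By Lemma \ref{fix}(b) the stabilizer of $v$ in $G$ is $B$, so $u\in U^-\cap B=\{1\}$. Thus the forms $\zeta\circ u^{-1}$ are dual to the vectors $uv$.\hfill$\Box$\\

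{\bf Remark:} For reductive groups over local fields, the irreducibility of the Steinberg representation in characteristic $p$ is due to Vign\'{e}ras \cite{vig}.

\subsection{Bending along two walls}
\label{bend}

\begin{lem}\label{reach} For every real root $\eta\in\Delta^+$ there is a vector $y'\in L$ of weight $\lambda-(q-1)\eta$ with $e_{\eta}^{(q-1)}y'=v$.
\end{lem}

{\sc Proof:} Choose $w$ with $\eta\in\Delta_w$, and enumerate $\Delta_w$ as $\eta=\beta_1,\beta_2,\ldots,\beta_m$. By (\ref{cells}) and (\ref{eigen}) we have $\sum_{u\in U_w}uv_w=(-1)^mv$. On the other hand, (F2) shows
$$\sum_{u\in U_w}u=\prod_{j=1}^m\Big(\sum_{a\in\Fq}x_{\beta_j}(a)\Big)=(-1)^m\prod_{j=1}^m\Big(\sum_{n\ge1}e_{\beta_j}^{(n(q-1))}\Big).$$
Since $w\lambda+(q-1)\sum_j\beta_j=\lambda$, only the product of the terms with $n=1$ can be non-zero on $v_w$. Thus $e_{\beta_1}^{(q-1)}\cdots e_{\beta_m}^{(q-1)}v_w=v$.\hfill$\Box$\\

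\begin{pro}\label{four} If $W$ is infinite then $S\ne L$.
\end{pro}

{\sc Proof:} Choose a positive imaginary root of minimal height. It is not simple, so it can be written as $\alpha+\beta$ with a simple root $\alpha=\alpha_i$ and a positive root $\beta$. By minimality $\beta$ is real. The roots $\alpha$ and $\beta$ are linearly independent, and
\begin{gather}w^{-1}(\alpha+\beta)\in\Delta^+\qquad\mbox{ for all }w\in W.\label{imag}\end{gather}

{\it Step 1: A test vector.} Apply Lemma \ref{reach} to $\eta=s_i\beta$, and put $y=n_iy'$. This vector has weight $\lambda-(q-1)(\alpha+\beta)$. Conjugation by $n_i$ takes $e_{\eta}^{(q-1)}$ to $e_{\beta}^{(q-1)}$, because $(\pm1)^{q-1}=1$ in $k$. Hence $e_{\beta}^{(q-1)}y=n_iv$, and (\ref{eigen}) gives
\begin{gather}e_{\alpha}^{(q-1)}e_{\beta}^{(q-1)}y=v.\label{test}\end{gather}
We will show that $y\notin S$.

{\it Step 2: A factorization.} The set $\Psi$ of all roots $m\alpha+n\beta$ with $m,n\in{\mathbb Z}_{\ge0}$ is closed. It is the disjoint union of the closed subsets $\Psi'$, defined by $m\le n$, and $\Psi''$, defined by $m>n$. By (F2) we can write $x_{\alpha}(1)x_{\beta}(1)=g'g''$ with $g'\in\hU_{\Psi'}$ and $g''\in\hU_{\Psi''}$.

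Let $a,b\in\Fq$. Multiplication by $a^mb^n$ in degree $m\alpha+n\beta$ is an endomorphism of the bialgebra attached to $\Psi$, and it preserves the subbialgebras attached to $\Psi'$ and $\Psi''$. Applying it, we obtain
$$x_{\alpha}(a)x_{\beta}(b)=g'(a,b)\,g''(a,b)\qquad\mbox{ with }g'(a,b)\in\hU_{\Psi'},\quad g''(a,b)\in\hU_{\Psi''},$$
and
\begin{gather}g''(a,b)=1+\sum_{m>n\ge0}a^mb^ng''_{m,n},\label{expand}\end{gather}
where $g''_{m,n}\in\cU^+$ has degree $m\alpha+n\beta$ and does not depend on $a$ and $b$.

{\it Step 3: Four apartments.} We claim that the linear form
\begin{gather}\zeta\circ\big(x_{\alpha}(a)x_{\beta}(b)+1-x_{\beta}(b)-g''(a,b)\big)\label{fourterm}\end{gather}
vanishes on $S$. Put
$$u=x_{\beta}(b)^{-1}x_{\alpha}(a)^{-1}=g''(a,b)^{-1}g'(a,b)^{-1}.$$
By Proposition \ref{apartment} it is enough to check that, for each $w\in W$,
\begin{gather}\delta_{uv_w}+\delta_{v_w}=\delta_{x_{\beta}(b)^{-1}v_w}+\delta_{g''(a,b)^{-1}v_w}.\label{deltas}\end{gather}

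Suppose first that $w^{-1}\alpha\in\Delta^+$. The elements of $\Psi''$ have the form $n(\alpha+\beta)+(m-n)\alpha$ with $m>n$, so $w^{-1}\Psi''\subset\Delta^+$ by (\ref{imag}). By Lemma \ref{fix}(a), both $x_{\alpha}(a)$ and $g''(a,b)$ fix $v_w$. Thus $uv_w=x_{\beta}(b)^{-1}v_w$ and $v_w=g''(a,b)^{-1}v_w$, which gives (\ref{deltas}).

Now suppose that $w^{-1}\alpha\notin\Delta^+$. Then $w^{-1}\beta\in\Delta^+$ by (\ref{imag}). The elements of $\Psi'$ have the form $m(\alpha+\beta)+(n-m)\beta$ with $m\le n$, so $w^{-1}\Psi'\subset\Delta^+$. Hence $x_{\beta}(b)$ and $g'(a,b)$ fix $v_w$. Thus $uv_w=g''(a,b)^{-1}v_w$ and $v_w=x_{\beta}(b)^{-1}v_w$, which again gives (\ref{deltas}).

{\it Step 4: Summation.} Sum the forms (\ref{fourterm}) over all $a,b\in\Fq$. The terms which do not depend on $a$ drop out. By (\ref{expand}) the result is $\zeta\circ D$ with
$$D=\sum_{m,n}e_{\alpha}^{(m)}e_{\beta}^{(n)}-\sum_{m>n}g''_{m,n},$$
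where in both sums $m$ and $n$ run through the positive multiples of $q-1$. By Step 3, $\zeta\circ D$ vanishes on $S$.

Every summand of $D$ other than $e_{\alpha}^{(q-1)}e_{\beta}^{(q-1)}$ has height larger than $(q-1){\rm ht}(\alpha+\beta)$, and therefore kills $y$. Formula (\ref{test}) now gives $\zeta(Dy)=\zeta(v)=1$. Hence $y\notin S$.\hfill$\Box$\\

\subsection{General weights}

\begin{thm}\label{fails} (a) Let $\lambda$ be $q$-restricted and let $J=\{i\in I\,|\,\lambda_i=q-1\}$. If the group $W_J$ generated by the $s_i$ with $i\in J$ is infinite, then $S(\lambda)\ne L(\lambda)$. Thus $L(\lambda)$ is reducible under $\hG$ and under $G$.

(b) The modules $L(\lambda)$ with $q$-restricted $\lambda$ are all irreducible under $\hG$ if and only if $W$ is finite.
\end{thm}

{\sc Proof:} (a) Let $Q_J^+$ be the monoid generated by the $\alpha_i$ with $i\in J$. Let $L_J\subset L(\lambda)$ be the sum of the weight spaces with weights in $\lambda-Q_J^+$, and let ${\rm pr}:L(\lambda)\to L_J$ be the projection along the other weight spaces.

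The space $L_J$ is generated by $v$ under the $f_i^{(n)}$ with $i\in J$. It is killed by the $e_i^{(n)}$ with $i\notin J$ and $n>0$. Hence a vector of $L_J$ killed by all $e_i^{(n)}$ with $i\in J$ and $n>0$ lies in $kv$. So $L_J$ is the simple module of highest weight $(q-1)\rho$ for the matrix $(a_{ij})_{i,j\in J}$. Let $G_J\subset G$ be generated by the $x_i(a)$ and $y_i(a)$ with $i\in J$. By Proposition \ref{four} we have $k[G_J]v\ne L_J$. It is therefore enough to show that ${\rm pr}(S(\lambda))\subset k[G_J]v$.

By (\ref{bruhat}), $S(\lambda)$ is spanned by the $u\dot{w}v$ with $u\in U^-$ and $w\in W$. The kernel of ${\rm pr}$ is stable under $U^-$. The root group of a negative real root lies in $G_J$ if this root belongs to $-Q_J^+$, and acts trivially modulo ${\rm ker}({\rm pr})$ otherwise. So we only need to consider the vectors ${\rm pr}(\dot{w}v)$.

Such a vector is zero unless $w\lambda\in\lambda-Q_J^+$. In that case choose $\mu=\lambda-\gamma$ in $W_Jw\lambda$ with ${\rm ht}(\gamma)$ minimal. Then $\mu_i\ge0$ for $i\in J$ by minimality, and $\mu_i\ge\lambda_i\ge0$ for $i\notin J$ because $\gamma\in Q_J^+$. Thus $\mu$ is a dominant conjugate of $\lambda$, i.e. $\mu=\lambda$. So $w\lambda\in W_J\lambda$, and $\dot{w}v\in k[G_J]v$.

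(b) If $W$ is infinite, apply (a) to $\lambda=(q-1)\rho$. If $W$ is finite, then $\hG=G$ is a simply connected finite Chevalley group, and the claim is Steinberg's theorem \cite{st63}.\hfill$\Box$\\

\section{The affine case}
\label{affine}

Some hypothesis on $\lambda$ is needed in Theorem \ref{fails}(a), even for infinite-dimensional $L(\lambda)$. Let $A$ be indecomposable of affine type. There are coprime positive integers $a_i^{\vee}$ such that the level $\sum_ia_i^{\vee}\mu_i$ vanishes on all roots $\mu$. All weights of $L(\lambda)$ thus have the same level.

\begin{pro} If $\lambda$ is dominant of level at most $q-2$, then $S(\lambda)=L(\lambda)$.
\end{pro}

{\sc Proof:} We show that $L(\lambda)_{\mu}\subset S(\lambda)$ by induction on ${\rm ht}(\lambda-\mu)$. The case $\mu=\lambda$ is clear. If $\mu_i<0$ for some $i$, apply $n_i$ and the induction hypothesis for $s_i\mu$. We may thus assume that $\mu\ne\lambda$ is dominant. Then $\mu_i\le q-2$ for all $i$.

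The space $L(\lambda)_{\mu}$ is spanned by vectors $f_i^{(n)}y$ with $n\ge1$ and $y$ of weight $\mu+n\alpha_i$. By induction $y\in S(\lambda)$. Hence $S(\lambda)$ contains
$$-\sum_{a\in\Fq^{\times}}a^{-n}y_i(a)y=\sum_{m\equiv n\,\,{\rm mod}\,(q-1)}f_i^{(m)}y.$$
The terms with $m<n$ have weight higher than $\mu$. A term with $m=n+j(q-1)$ and $j\ge1$ has weight $\mu-j(q-1)\alpha_i$, whose image $\mu+(j(q-1)-\mu_i)\alpha_i$ under $s_i$ is higher than $\mu$. By induction all these terms lie in $S(\lambda)$, and hence so does $f_i^{(n)}y$.\hfill$\Box$\\

{\bf Example:} Let $A$ be of type $A_1^{(1)}$. The module $L((p-1)\rho)$ has level $2p-2\le p^2-2$. It is therefore irreducible under the group $\hG$ formed over ${\mathbb F}_{p^r}$ for every $r\ge2$. By Theorem \ref{fails} it is reducible for $r=1$.

\end{document}
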